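# Information flow beyond mean field for Markov jump processes coupled to underdamped diffusion: Application to the electron shuttle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady-state information flow between a Markov jump process and an underdamped oscillator of large mass $m$, a quantity that mean-field theory sets to zero. The result holds for any finite jump network, any ratio of jump rates to oscillation frequency, and any distance from equilibrium. When one linearly stable rest state or limit cycle dominates, we prove that the flow is $\gamma/m-\kappa T/\Theta+O(m^{-2})$. Here $\gamma$ and $T$ are the friction and temperature of the mechanical bath, and $\kappa$ and $\Theta$ are the energy relaxation rate and noise temperature on that attractor. A large deviation principle identifies the attractor, and a more general formula covers coexisting and marginal ones. The flow reaches its ceiling $\gamma/m$ at the onset of self-oscillation, in a cusp whose finite-mass rounding we compute. For the high-bias electron shuttle, we prove that the flow saturates at $\gamma/m$ at every tunneling rate.

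## I. Introduction

Each of two coupled fluctuating systems obeys its own second law, in which an information flow accounts for the correlations that its dynamics creates or consumes [1,2]. This structure also holds in the presence of inertia [3,4]. Gopal, Freitas and Esposito [5] established it for a Markov jump (MJ) process coupled to underdamped diffusion (UD), the natural description of a quantum dot carried by a mechanical resonator [6,7].

The information flow is harder to compute than heat or work, because it depends on the logarithm of the stationary density. Reference [5] used two formal expansions. One assumes fast jumps. The other assumes a large mass and gives mean-field equations with zero information flow. Simulations of the electron shuttle in Ref. [5] showed a flow that decays as $1/m$ and saturates with voltage at a coupling-independent value. Neither expansion reproduced the saturation, and the large-mass flow at general jump rates was left open.

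Related tools do not settle the question. Energy diffusion equations for nanomechanical oscillators [7–9] and large deviation theory for averaged systems [10] describe probabilities, whereas the flow depends on a derivative of the density. Inequalities involving the Fisher information or the kinetic temperature [3,11–13] bound the flow without determining it. The closest calculation is that of Matsumoto and Sasa [14]. Using formal singular perturbation theory near the Hopf bifurcation of the Brusselator, they found a kink in the information flow and an inverse-square-root size correction at threshold.

In this article, we compute the large-mass information flow for general MJ-UD systems, with a proven error bound that remains valid through bifurcations. We assume neither fast jumps nor proximity to a threshold. The main step is to show that the Fisher information of the stationary state, relative to an explicit approximation, stays bounded as $m\to\infty$. We obtain this by combining the relative entropy method [15] with perturbed test functions [16].

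Section II defines the model. Section III relates the information flow to a Fisher information at any mass. Section IV contains the main results, and Sec. V applies them to the electron shuttle. The proofs are in the appendices.

## II. General model

### A. Langevin dynamics

The subsystem $\mathbb X$ has state $\Gamma=(x,v)$, and the subsystem $\mathbb Y$ has finitely many states $y$. With $k_B=1$,

$$
dx=v\,dt,\qquad m\,dv=[-mu'(x)+f(x,y)-\gamma v]\,dt+\sqrt{2\gamma T}\,dB_t, \tag{1}
$$

and $y$ jumps to $y'$ at the total rate $\lambda^{y',y}(\Gamma)$. As in Ref. [5], the bare potential $mu$ scales with the mass, while $f$, the rates and $\gamma,T>0$ are fixed. We assume:

1. $u$ is smooth, $u(0)=0$, and $c_1x^2\le xu'(x)\le c_2x^2$ with $c_1>0$.
2. $f$ is smooth and bounded.
3. The rates are smooth, grow at most exponentially in $|\Gamma|$, and define an irreducible network at each $\Gamma$.

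The force $f$ need not be conservative, the rates may depend on $v$, and local detailed balance is not required.

### B. Master equation and flows

Write $E=v^2/2+u(x)$, $\varepsilon=1/m$ and $f_\gamma=f-\gamma v$. The generator is

$$
L=L_0+\varepsilon L_1+\varepsilon^2L_2,\qquad
L_0=v\partial_x-u'\partial_v+\mathcal R,\quad L_1=f_\gamma\partial_v,\quad L_2=\gamma T\partial_v^2, \tag{2}
$$

where $(\mathcal RG)(y)=\sum_{y'}\lambda^{y',y}[G(y')-G(y)]$. The equation $L^\dagger P=0$ has a unique normalized solution $P_y(\Gamma)$, which is smooth and positive (Appendix A). Stationary averages are denoted by $\langle\cdot\rangle$.

The power delivered to the oscillator and the information flow are

$$
\dot{\mathcal E}=\langle vf\rangle=\frac\gamma m(T_{\rm kin}-T),\qquad
\dot{\mathcal I}=\sum_{y\ne y'}\int d\Gamma\,\lambda^{y',y}P_y\ln\frac{P_y}{P_{y'}}, \tag{3}
$$

with $T_{\rm kin}=m\langle v^2\rangle$. In the notation of Ref. [5], $\dot{\mathcal I}=\dot{\mathcal I}^{\mathbb X}=-\dot{\mathcal I}^{\mathbb Y}$.

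## III. Thermodynamics of the composite system

Let $Q_y(\Gamma)$ be smooth and positive, and proportional to $e^{-cE}$ at large $E$ for some $c>0$. With $h=P/Q$, stationarity gives the relative entropy balance (Appendix A)

$$
\varepsilon^2\gamma T\big\langle(\partial_v\ln h)^2\big\rangle
+\sum_{y\ne y'}\int d\Gamma\,\lambda^{y',y}Q_y\Big(h_y\ln\frac{h_y}{h_{y'}}-h_y+h_{y'}\Big)
=\Big\langle\frac{L^\dagger Q}{Q}\Big\rangle. \tag{4}
$$

Both terms on the left are nonnegative. The choice $Q=e^{-mE/T}$ gives the local second law $T\dot{\mathcal I}\le\dot{\mathcal E}$ of Ref. [5], together with the identity

$$
\dot{\mathcal I}=\frac\gamma m-\frac{\gamma T}{m^2}\mathcal F,\qquad \mathcal F=\big\langle(\partial_v\ln P)^2\big\rangle. \tag{5}
$$

The Cramér–Rao inequality $\mathcal F\langle v^2\rangle\ge1$ then yields, at any mass,

$$
\dot{\mathcal I}\le\frac\gamma m\Big(1-\frac T{T_{\rm kin}}\Big)=\frac{\dot{\mathcal E}}{T_{\rm kin}},
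\qquad\text{so that}\qquad \dot{\mathcal I}<\frac\gamma m. \tag{6}
$$

This sharpens the local second law, since $\dot{\mathcal E}$ has the sign of $T_{\rm kin}-T$. It is the MJ-UD counterpart of known inequalities [3,11–13], and we do not claim its mechanism as new. To determine $\dot{\mathcal I}$, we also need an upper bound on $\mathcal F$. This will come from Eq. (4) with a better choice of $Q$.

## IV. Large mass limit

### A. Dynamics along an orbit

At infinite mass, the oscillator follows a closed orbit $\Gamma_t$ of energy $E$ and period $\tau(E)$. The jump process settles into the periodic state $p(\Gamma,y)$ defined by $L_0^\dagger p=0$ and $\sum_yp=1$. We introduce the orbit averages

$$
[G](E)=\frac1\tau\int_0^\tau dt\sum_yG(\Gamma_t,y),\qquad \overline G=[pG].
$$

Averaging the mean-field equations over one period gives

$$
m\frac{dE}{dt}=b(E)=W(E)-\gamma K(E),\qquad W=\overline{vf},\quad K=\overline{v^2}. \tag{7}
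$$

The zeros of $b$ are the rest state $E=0$ and the limit cycles.

Fluctuations are described by the principal eigenvalue $\Lambda(E,k)$ of $L_0+kj_k$ on the orbit, where $j_k=vf_\gamma+\gamma Tkv^2$. This is the scaled cumulant generating function of the energy supplied along a frozen orbit. Its expansion defines a diffusion coefficient $D$ and a noise temperature $\Theta$:

$$
\Lambda=bk+Dk^2+O(k^3),\qquad \Theta(E)=\frac{D}{\gamma K}\ge T. \tag{8}
$$

The excess $\Theta-T$ is the noise contributed by the jumps.

Appendix B shows that $N(E,k)=\Lambda/(kK)$ is smooth, including at $E=0$ and $k=0$, and that $\partial_kN\ge\gamma T$. Hence $N$ has a unique root $k=q(E)$. We define

$$
\Phi(E)=\int_0^Eq(E')\,dE'+\text{const},\qquad \psi(E)=q+Kq', \tag{9}
$$

with the constant fixed by $\min\Phi=0$. For $E>0$, $q$ has the sign of $-b$, so every minimum of $\Phi$ is a zero of $b$. At any zero $E_*$ of $b$,

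$$
\psi(E_*)=-\frac{b'(E_*)}{\gamma\,\Theta(E_*)}. \tag{10}
$$

### B. Stationary energy distribution

As $m\to\infty$, the stationary law of $E$ satisfies a large deviation principle with speed $m$ and rate function $\Phi$ (Appendix D):

$$
\mathrm{Prob}(E)\asymp e^{-m\Phi(E)}. \tag{11}
$$

This is the form expected from averaging theory [10]. We prove it directly, because the noise is degenerate and the orbits collapse at $E=0$. Among several attractors, the dominant ones are thus the global minima of $\Phi$.

### C. Information flow

Our main result is that, under assumptions 1–3 alone, $\mathcal F=m\langle\psi\rangle+O(1)$. Equivalently,

$$
\boxed{\;\dot{\mathcal I}=\frac\gamma m\big(1-T\langle\psi(E)\rangle\big)+O(m^{-2}).\;} \tag{12}
$$

The average is restricted to $E\le R$, for any sufficiently large fixed $R$. No assumption is made on the number or stability of the attractors. The error is uniform over compact smooth families of models that satisfy the assumptions uniformly. The proof is in Appendix C.

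Suppose now that $\Phi$ has a unique global minimum $E_*$, with $b'(E_*)<0$. Then $\langle\psi\rangle=\psi(E_*)+O(1/m)$, as shown in Appendix D, and

$$
\boxed{\;\dot{\mathcal I}=\frac\gamma m-\kappa\,\frac{T}{\Theta(E_*)}+O(m^{-2}),\qquad \kappa=-\frac{b'(E_*)}m.\;} \tag{13}
$$

Here $\kappa$ is the relaxation rate of Eq. (7), and $T/\Theta$ is the fraction of the energy noise that comes from the mechanical bath. If several minima tie, Eqs. (11) and (12) show that every limit point of $m\dot{\mathcal I}$ is a convex combination of their values $\gamma+Tb'/\Theta$.

As a check, for $f=0$ we have $\kappa=\gamma/m$ and $\Theta=T$. The flow is then $O(m^{-2})$, in agreement with the purely entropic flow of a passive sensor [5].

Equation (13) also quantifies when energy flow dominates. On a limit cycle, $\dot{\mathcal E}=\gamma K(E_*)+O(1/m)$, so $T\dot{\mathcal I}/\dot{\mathcal E}=O(1/m)$. In the rest state, $T_{\rm kin}=1/q(0)+O(1/m)$. Both flows are then $O(1/m)$, and the bound (6) is saturated up to $O(m^{-2})$.

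### D. Onset of self-oscillation

Let the model depend smoothly on a parameter $\mu$, with

$$
b(E)=\mu E-\zeta E^2+O(|\mu|E^2+E^3),\qquad \zeta>0.
$$

Suppose that $E=0$ is the only global minimum of $\Phi$ at $\mu=0$, and let $\Theta_0$ be the value of $\Theta(0)$ there. On both sides of this Hopf threshold, Eq. (13) gives

$$
\lim_{m\to\infty}m\dot{\mathcal I}=\gamma-\frac{T}{\Theta_0}|\mu|+O(\mu^2). \tag{14}
$$

The flow therefore touches its ceiling in a symmetric cusp.

A finite mass rounds the cusp. For $\mu=s\sqrt{\gamma\Theta_0\zeta/m}$ with $s$ fixed, Appendix E proves that

$$
\dot{\mathcal I}=\frac\gamma m\left[1-T\sqrt{\frac{\zeta}{\gamma\Theta_0m}}\;\Upsilon(s)+o(m^{-1/2})\right],\qquad
\Upsilon(s)=s+\frac{2e^{-s^2/2}}{\int_{-s}^\infty e^{-\xi^2/2}d\xi}. \tag{15}
$$

The function $\Upsilon$ is model independent, with $\Upsilon(0)=\sqrt{8/\pi}$ and $\Upsilon(s)\sim|s|$ at large $|s|$. The exponent $1/2$ agrees with that found for the Brusselator [14].

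## V. Example: Electron shuttle

### A. Stochastic dynamics

In the shuttle of Refs. [5,7], $y\in\{0,1\}$, $u=\omega^2x^2/2$, and $f=Fy$ with $F=\alpha V$. We set the electron charge to one. The loading rate $\lambda_+$ and unloading rate $\lambda_-$ satisfy

$$
\lambda_+=\Gamma_b\big(e^{-x/\lambda}n_L+e^{x/\lambda}n_R\big),\qquad
\nu\equiv\lambda_++\lambda_-=2\Gamma_b\cosh(x/\lambda),
$$

where $n_{L/R}=\{1+\exp[-(Fx\pm V/2)/T]\}^{-1}$.

On the orbit $x=\lambda z\sin\omega t$ we have $K=E=\omega^2\lambda^2z^2/2$. Let the occupation $p(t)$ and the auxiliary function $g(t)$ be the periodic solutions of

$$
\dot p+\nu p=\lambda_+,\qquad -\dot g+\nu g=v. \tag{16}
$$

Then (Appendix F)

$$
W=F\,\overline{vp},\qquad D=\gamma TE+F^2\,\overline{p(1-p)vg}. \tag{17}
$$

Equation (13) is thereby reduced to quadratures at any $\Gamma_b/\omega$.

### B. Below the threshold

Put $\Delta=\tanh(V/4T)$ and $\tau_b=2\Gamma_b/(4\Gamma_b^2+\omega^2)$. Linearizing Eq. (16) in the amplitude gives

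$$
W'(0)=F\tau_b\Big[\frac{\Delta}{2\lambda}-\frac{F(1-\Delta^2)}{4T}\Big],\qquad
\gamma\Theta(0)=\gamma T+\frac{F^2\tau_b}4.
$$

Whenever the rest state is dominant and $W'(0)<\gamma$, we obtain

$$
\dot{\mathcal I}=\frac\gamma m\,\frac{F\tau_b\Delta\,(F\Delta+2T/\lambda)}{4\gamma T+F^2\tau_b}+O(m^{-2}). \tag{18}
$$

The second fraction equals one exactly at the threshold $W'(0)=\gamma$. For $\omega\ll\Gamma_b$ and $F^2\tau_b\ll\gamma T$, Eq. (18) reduces to the fast-jump estimate of Ref. [5].

### C. Saturation at large bias

We now use the high-bias rates $\lambda_\pm=\Gamma_be^{\mp x/\lambda}$, obtained by sending $V/T\to\infty$ at fixed $F$. For any fixed $\Gamma_b,\omega,\lambda,\gamma,T$, there is a constant $C$ such that, for all large $F$,

$$
1-C\,\frac{T}{F\lambda}\ln\frac{F\lambda}T\;\le\;\liminf_{m\to\infty}\frac{m\dot{\mathcal I}}\gamma\;\le\;\limsup_{m\to\infty}\frac{m\dot{\mathcal I}}\gamma\;\le\;1. \tag{19}
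$$

The proof is in Appendix F. It covers the shuttling regime, in which about one electron crosses per period and timescale separation fails. The plateau is therefore the mechanical damping rate $\gamma/m$, whatever the coupling and the tunneling rate.

### D. Fast dot dynamics

The whole curve above threshold becomes explicit when $\Gamma_b\to\infty$ at fixed $F_{\rm cr}=4\gamma\Gamma_b\lambda$, again with the high-bias rates. Define

$$
S(z)=\frac1\pi\int_0^{2\pi}\frac{\cos^2\phi\,d\phi}{\cosh^3(z\sin\phi)},\qquad \eta(z)=-\frac{zS'(z)}{2S(z)}.
$$

For $F>F_{\rm cr}$, the limiting amplitude solves $S(z)=F_{\rm cr}/F$, and

$$
\lim_{\Gamma_b\to\infty}\lim_{m\to\infty}\frac{m\dot{\mathcal I}}\gamma=1-\frac{\eta(z)}{1+F\lambda/2T},\qquad 0<\eta<\frac12. \tag{20}
$$

The flow falls from its peak at threshold, stays above $\gamma/2m$, and returns to $\gamma/m$ at large $F$.

The saturation thus already occurs when jumps are fast. The fast-jump estimate of Ref. [5] misses it because it replaces the logarithmic velocity derivative of the marginal density by the equilibrium value $-mv/T$. On a large cycle, its leading term becomes $(\gamma/2m)(1+F\lambda/2T)$. This agrees with Eq. (20) at $\eta\to1/2$ to first order in $F\lambda/T$, but it exceeds the exact ceiling (6) when $F\lambda>2T$.

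## VI. Conclusion and discussion

We have obtained the leading information flow of a heavy oscillator coupled to a general jump process, with a controlled error. It is the damping rate minus the energy relaxation rate, the latter weighted by the thermal fraction of the noise. These quantities refer to the oscillator alone, so in principle the flow can be inferred without observing the jumps. The formula also explains why the flow peaks at the onset of self-oscillation and saturates at large bias.

Our results concern one mechanical mode, a bounded coupling force and finitely many discrete states. We have not computed the weights of attractors at exact coexistence, nor the numerical constants in the error terms. The voltage scans of the information flow in Ref. [5] use $m\omega^2\lambda^2\approx0.8\,T$, which is not in the large-mass regime, so we claim no quantitative fit to them. Heavier oscillators would be needed to resolve the cusp (14).

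## Appendix A: Stationary state and entropy balance

In the appendices, all quantities are dimensionless. We take $m\ge m_0$ for an arbitrary fixed $m_0>0$. The symbols $c,C$ denote positive constants independent of $m$.

### 1. Tails and regularity

Let $H=mE+\theta_1xv$. For small $\theta_1>0$, we have $mE/2\le H\le3mE/2$. Direct differentiation gives

$$
\frac{Le^{\theta_2H}}{\theta_2e^{\theta_2H}}
=-(\gamma-\theta_1)v^2-\theta_1xu'-\varepsilon\theta_1\gamma xv+f(v+\varepsilon\theta_1x)+\varepsilon\gamma T+\theta_2\gamma T(v+\varepsilon\theta_1x)^2.
$$

Choosing first $\theta_1$ and then $\theta_2$ small makes the right side at most $C-cE$. Hence $Le^{\theta_2H}\le-e^{\theta_2H}+e^{Cm}$. This Lyapunov inequality gives a stationary measure, and every stationary measure satisfies $\langle e^{\theta_2mE/2}\rangle\le e^{Cm}$. For any $C_0$, we can therefore choose $R$ such that

$$
\big\langle e^{C_0|\Gamma|};\,E>R\big\rangle\le e^{-m}. \tag{A1}
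$$

Each component $P_y$ solves a Kramers equation with a nonnegative source formed from the other components. That operator gains a fixed amount of local Sobolev regularity [17], so iteration shows that $P$ is smooth. By the strong maximum principle [18] and the controllability of Eq. (1), each $P_y$ is either positive everywhere or identically zero. Irreducibility excludes the second case. Uniqueness follows, because distinct ergodic measures are mutually singular.

### 2. Proof of Eqs. (4) and (5)

Put $L_{\mathbb X}=L-\mathcal R$. For a convex $C^2$ function $\varphi$, expanding $\sum_y\varphi'(h_y)\,L^\dagger(Qh)_y=0$ gives the pointwise identity

$$
\begin{aligned}
&\sum_y\varepsilon^2\gamma T\,Q\varphi''(h)(\partial_vh)^2
+\sum_{y\ne y'}\lambda^{y',y}Q_y\big\{\varphi(h_y)-\varphi(h_{y'})-\varphi'(h_{y'})(h_y-h_{y'})\big\}\\
&\qquad=\sum_y\Big\{\big(h\varphi'(h)-\varphi(h)\big)L^\dagger Q+L_{\mathbb X}^\dagger\big(Q\varphi(h)\big)\Big\}.
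\end{aligned}
$$

Take $\varphi_n(0)=\varphi_n'(0)=0$ and $\varphi_n''(h)=w_n(h)/h$. Here the $w_n$ are continuous, nonnegative and compactly supported in $(0,\infty)$, and they increase to one. Then $0\le\varphi_n\le C_nh$, and $h\varphi_n'-\varphi_n$ increases to $h$.

Integrate the identity against a smooth cutoff $\vartheta(E/R')$. The last term becomes $\sum_y\int Q\varphi_nL_{\mathbb X}\vartheta$. It vanishes as $R'\to\infty$, because $Q\varphi_n\le C_nP$ while $L_{\mathbb X}\vartheta$ is bounded and tends to zero. Now let $n\to\infty$. The left side converges monotonically. The right side converges by dominated convergence, since $|L^\dagger Q/Q|\le Ce^{C|\Gamma|}$. This proves Eq. (4).

For $Q=e^{-mE/T}$, we have $L^\dagger Q/Q=vf/T+\sum_{y'}(\lambda^{y,y'}-\lambda^{y',y})$. The average of the last sum cancels the terms linear in $h$ in Eq. (4), leaving

$$
\varepsilon^2\gamma T\big\langle(\partial_v\ln P+mv/T)^2\big\rangle+\dot{\mathcal I}=\dot{\mathcal E}/T.
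$$

In particular $\mathcal F<\infty$, which justifies integration by parts in $v$. The relation $\langle LE\rangle=0$ gives the first part of Eq. (3). Expanding the square and using $\langle v\,\partial_v\ln P\rangle=-1$ gives Eq. (5).

## Appendix B: The periodic eigenproblem

### 1. Orbits and eigenfunctions

The map $X(x)=\mathrm{sgn}(x)\sqrt{2u(x)}$ is a smooth diffeomorphism. In the coordinates $(X,v)=\varrho(\sin\phi,\cos\phi)$, with $\varrho^2=2E$, the Hamiltonian flow is $\dot\varrho=0$, $\dot\phi=X'(x)>0$. A smooth even function of $\varrho$ is a smooth function of $\varrho^2$ [19]. Thus $\tau$, orbit averages, and smooth functions constant on orbits are all smooth in $E\ge0$. Moreover, $K/E$ is smooth and positive, with $K'(0)=1$.

Since $dx\,dv=dE\,dt$, the divergence theorem gives

$$
\tau\,[\partial_vG]=\frac d{dE}\big(\tau\,[vG]\big). \tag{B1}
$$

Let $\mathcal V(\Gamma,y)$ be smooth, possibly with smooth dependence on parameters. We claim that there are positive functions $\ell,r$ and a function $\Lambda(E)$, smooth in all variables including at $\Gamma=0$, such that

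$$
(L_0+\mathcal V)\ell=\Lambda\ell,\qquad(L_0^\dagger+\mathcal V)r=\Lambda r,\qquad\overline\ell=[r]=1. \tag{B2}
$$

To see this, consider the time-ordered exponential of $\mathcal R+\mathcal V$ over one period starting at $\Gamma$. This matrix is smooth in $\Gamma$ and has positive entries. By the Perron–Frobenius theorem, its largest eigenvalue $e^{\tau\Lambda}$ is simple. Hence this eigenvalue and its normalized positive eigenvector $\hat\ell(\Gamma)$ are smooth.

Matrices based at points of the same orbit are conjugate. It follows that $\Lambda$ depends only on $E$, and that $(L_0+\mathcal V)\hat\ell=(\Lambda+\beta)\hat\ell$ for a smooth scalar $\beta(\Gamma)$ with zero orbit average. The function $\tilde\beta(\Gamma)=\tau^{-1}\int_0^\tau t\,\beta(\Gamma_t)\,dt$ is smooth and has derivative $\beta$ along the flow. Thus $e^{-\tilde\beta}\hat\ell$, once normalized, is the required $\ell$. The adjoint problem is treated in the same way.

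Take $\mathcal V=sG$ and differentiate Eq. (B2) at $s=0$. This gives a smooth solution of

$$
L_0\chi_G=\overline G-G,\qquad\overline{\chi_G}=0. \tag{B3}
$$

The solution is unique, so $\chi_{aG}=a\chi_G$ for any $a(E)$. If $G(0,\cdot)=0$, then $\chi_G(0,\cdot)=0$. We also use the implication

$$
\chi(0,\cdot)=0\ \text{ and }\ L_0\chi=O(|\Gamma|^2)\quad\Longrightarrow\quad\chi=O(|\Gamma|^2). \tag{B4}
$$

Indeed, the linear part of $\chi$ is annihilated by an operator with eigenvalues $\pm i\sqrt{u''(0)}+\sigma$, where $\sigma$ runs over the spectrum of $\mathcal R(0)$. None of these vanishes, since either $\sigma=0$ or $\mathrm{Re}\,\sigma<0$.

### 2. The tilted eigenvalue

From now on $\mathcal V=kj_k$. This vanishes at the origin, so $\Lambda(0,k)=0$, $\ell(0,\cdot)=1$ and $r(0,\cdot)=p(0,\cdot)$ for every $k$. Since also $\Lambda(E,0)=0$, the ratio $N=\Lambda/(kK)$ is smooth.

A $y$-independent potential shifts $\Lambda$ by its orbit average. Hence

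$$
\Lambda=\Lambda_J+K(\gamma Tk^2-\gamma k),
$$

where $\Lambda_J$ is the eigenvalue for $\mathcal V=kvf$. As a scaled cumulant generating function, $\Lambda_J$ is convex in $k$ and vanishes at $k=0$. Therefore $\Lambda_J/k$ is nondecreasing, and $\partial_kN\ge\gamma T$. The root $q(E)$ is then unique and smooth.

In the coordinates $(\varrho,\phi)$, the potential $kvf$ is $(k\varrho)f\cos\phi$. Thus $\Lambda_J$ is a smooth function of $(\varrho,k\varrho)$, and $\partial_k^3\Lambda=O(E^{3/2})$. It follows that $N(0,k)$ is affine in $k$.

Set $\hat N(E)=\int_0^1\partial_kN(E,sq)\,ds\ge\gamma T$. Since $b=KN(E,0)$ and $\gamma\Theta=\partial_kN(E,0)$, we have

$$
b=-qK\hat N,\qquad\gamma\Theta-\hat N=q\times(\text{smooth}),\qquad\hat N(0)=\gamma\Theta(0). \tag{B5}
$$

Differentiating the first relation at a zero of $b$ proves Eq. (10).

The virial identity $K=\overline{xu'}$ gives $K\ge cE$, and $|W|\le C\sqrt K$. Hence $b<0$ and $q>0$ at large $E$, so $\Phi$ attains its minimum.

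Finally, summing the equation for $r$ over $y$ and along the orbit gives

$$
[j_kr]=KN(E,k). \tag{B6}
$$

With $\chi_1=\chi_{vf_\gamma}$, second-order perturbation theory in Eq. (B2) gives

$$
D=\gamma TK+\overline{vf_\gamma\chi_1}. \tag{B7}
$$

## Appendix C: Proof of the information flow formula

Test functions below are multiplied by a cutoff in $E$ that equals one for $E\le R$. The cutoff commutes with $L_0$. By Eq. (A1), it changes every estimate by an exponentially small amount.

### 1. Averaging identities

From $\langle L\chi_G\rangle=0$ and Eq. (B3),

$$
\langle G\rangle=\langle\overline G\rangle+\big\langle(\varepsilon L_1+\varepsilon^2L_2)\chi_G\big\rangle. \tag{C1}
$$

Stationarity of a primitive of $a(E)$ gives $\langle avf_\gamma\rangle+\varepsilon\gamma T\langle a+v^2a'\rangle=0$. Applying Eq. (C1) to the first term yields

$$
\langle ab\rangle+\varepsilon\big\langle a(\gamma T+f_\gamma\partial_v\chi_1)+a'(\gamma Tv^2+vf_\gamma\chi_1)\big\rangle+\varepsilon^2\langle L_2(a\chi_1)\rangle=0.
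$$

Apply Eq. (C1) again to the middle term. With $A=\gamma T+\overline{f_\gamma\partial_v\chi_1}$ and Eq. (B7), we find

$$
\big|\langle ab\rangle+\varepsilon\langle aA+a'D\rangle\big|
\le C\varepsilon^2\big\langle|a|+|a'|+|va''|+\varepsilon|a''|+\varepsilon|a'''|\big\rangle. \tag{C2}
$$

The value $A(0)$ follows from Eq. (B1) with $G=pf_\gamma\chi_1$, evaluated at $E=0$. Since $\chi_1(0,\cdot)=0$, it gives

$$
A(0)=D'(0)=\gamma\Theta(0)=\hat N(0). \tag{C3}
$$

If $\overline G(0)=0$, then $\overline G$ is a smooth multiple of $K$. By Eq. (B5), $q\overline G$ is then a smooth multiple of $b$. Equations (C1) and (C2) therefore imply

$$
\langle qG\rangle=O(\varepsilon)\qquad\text{whenever }\ \overline G(0)=0. \tag{C4}
$$

### 2. The relative Fisher information is bounded

Evaluate $r$ at $k=q(E)$, and set $Q=e^{-m\Phi}r$ for $E\le R$. Beyond $R$, smoothly switch off $\ln r$ and continue $\Phi$ to an increasing linear function. This outer region contributes exponentially small terms, by Eq. (A1).

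For $E\le R$, the term of order one in $L^\dagger Q/Q$ is $\Lambda(E,q)=0$. What remains is

$$
\frac{L^\dagger Q}Q=\varepsilon B+\varepsilon^2\gamma T\frac{\partial_v^2r}r,\qquad
rB=-\partial_v\big\{(f_\gamma+\gamma Tqv)r\big\}-\gamma Tqv\,\partial_vr.
$$

By Eqs. (B1) and (B6), the orbit average of the total derivative is $\tau^{-1}(\tau[j_qr])'=0$. Hence $[rB]=-\gamma Tq[v\partial_vr]$.

Write $r=p+qr_1$, where $r_1$ is smooth and vanishes at the origin. Then

$$
\overline B=[rB]-q[r_1B]=-q\big(\gamma T[v\partial_vr]+[r_1B]\big).
$$

The last factor vanishes at $E=0$, so Eqs. (C1) and (C4) give $\langle B\rangle=O(\varepsilon)$. The right side of Eq. (4) is thus $O(\varepsilon^2)$, and

$$
\big\langle(\partial_v\ln h)^2\big\rangle=O(1). \tag{C5}
$$

### 3. Evaluation of $\mathcal F$

Integration by parts gives

$$
\mathcal F=\big\langle(\partial_v\ln h)^2\big\rangle-2\langle\partial_v^2\ln Q\rangle-\big\langle(\partial_v\ln Q)^2\big\rangle.
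$$

Insert $\partial_v\ln Q=-mqv+\partial_v\ln r$ and use Eq. (C5):

$$
\mathcal F=2m\langle q+q'v^2\rangle+2m\langle qv\,\partial_v\ln r\rangle-m^2\langle q^2v^2\rangle+O(1). \tag{C6}
$$

The first average is $\langle\psi\rangle+O(\varepsilon)$ by Eq. (C1). The second is $O(\varepsilon)$ by Eq. (C4). For the third, Eq. (C1) with $\chi=\chi_{v^2}$ gives

$$
\langle q^2v^2\rangle=\langle q^2K\rangle+\varepsilon\big\langle qf_\gamma(2q'v\chi+q\,\partial_v\chi)\big\rangle+O(\varepsilon^2).
$$

By Eq. (B4), $\partial_v\chi$ vanishes at the origin. The middle term is therefore $O(\varepsilon^2)$, by Eq. (C4).

Now take $a=q/\hat N$ in Eq. (C2), so that $ab=-q^2K$. This gives $\langle q^2K\rangle=\varepsilon\langle aA+a'D\rangle+O(\varepsilon^2)$. Moreover,

$$
aA+a'D-\psi=q\Big(\frac A{\hat N}-1\Big)+q'K\,\frac{\gamma\Theta-\hat N}{\hat N}-q\,\frac{\hat N'D}{\hat N^2}.
$$

By Eqs. (B5) and (C3), each term on the right is $q$ times a smooth function that vanishes at $E=0$. Equation (C4) then yields $\langle q^2v^2\rangle=\varepsilon\langle\psi\rangle+O(\varepsilon^2)$.

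Substitution into Eq. (C6) gives $\mathcal F=m\langle\psi\rangle+O(1)$, which with Eq. (5) proves Eq. (12). Apart from Eq. (A1), all constants are bounds on finitely many derivatives over a compact set. They are therefore uniform in the parameters.

## Appendix D: Selection of the attractor

### 1. Proof of Eq. (11)

Fix $E_1\ge0$ and small $\delta,\delta'>0$. Take $R>E_1+1$ so large that Eq. (A1) holds and $q>0$ on $[R,\infty)$. Choose a smooth function $\Psi(E)$, with $k=\Psi'$, such that

- $\Psi=\Phi-\delta(E-E_1)^2/2$ on $[0,R]$,
- $k<q$ on $[R,\infty)$, and
- $k=-1$ at large $E$.

Choose $R'>R$ with $\Psi\le-1$ on $[R',\infty)$. Let $a(E)$ be smooth, equal to $E-E_1$ on $[0,R']$ and zero beyond $R'+1$.

Put $\chi=(\ell-1)/k$, evaluated at $k=k(E)$. This function is smooth also where $k=0$, vanishes at the origin, and satisfies $(L_0+kj_k)\chi=KN\ell-j_k$. Consider the test function

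$$
G=\int_0^Ea\,e^{m\Psi}dE'+a\,e^{m\Psi}\big(\varepsilon\chi+\varepsilon^2\chi_2\big),
$$

where $\chi_2$ depends only on $y$. Direct differentiation gives

$$
LG=\varepsilon e^{m\Psi}\big\{aKN\ell+\varepsilon Z+O(\varepsilon^2)\big\}, \tag{D1}
$$

$$
Z=\gamma T(a+v^2a')+\big\{(f_\gamma+2\gamma Tkv)\partial_v+\gamma T(k+k'v^2)\big\}(a\chi)+a(L_0+kj_k)\chi_2.
$$

At the origin, $Z=-E_1(\gamma T+f\partial_v\chi+\mathcal R\chi_2)$. Equation (B4) gives $\chi-\chi_1=O(|\Gamma|^2)$. The $p$-average of $\gamma T+f\partial_v\chi$ at the origin is therefore $A(0)=\gamma\Theta(0)$. By irreducibility, we can choose $\chi_2$ so that $Z(0,y)=-E_1\gamma\Theta(0)$ for every $y$.

On $[0,R']$, the functions $a$ and $k-q$ have opposite signs. Hence $aKN\ell\le0$, with equality only at $E=0$ and $E=E_1$. If $E_1>0$, then $Z$ is negative near the origin.

For small $\varepsilon$, the expression in braces in Eq. (D1) is consequently at most $C\varepsilon$ in the window $|E-E_1|<\delta'$, and at most $-c\varepsilon$ in the rest of $[0,R']$. Beyond $R'$, $e^{m\Psi}\le e^{-m}$. The identity $\langle LG\rangle=0$ gives

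$$
\big\langle e^{m\Psi};E\le R\big\rangle\le C\big\langle e^{m\Psi};|E-E_1|<\delta'\big\rangle+Cme^{-m}. \tag{D2}
$$

For the upper bound, let $E_1$ be a global minimum of $\Phi$. For a compact set $J\subset[0,R]$, Eq. (D2) implies

$$
\limsup_{m\to\infty}\frac1m\ln\mathrm{Prob}(E\in J)\le-\inf_J\Phi+\frac{\delta R^2}2+\sup_{|E-E_1|<\delta'}\Phi.
$$

Now let $\delta,\delta'\to0$.

For the lower bound, let $E_1$ be arbitrary. For large $m$, the left side of Eq. (D2) is at least $e^{-m\delta R^2/2}/2$. Letting $\delta\to0$ gives

$$
\liminf_{m\to\infty}\frac1m\ln\mathrm{Prob}(|E-E_1|<\delta')\ge-\sup_{|E-E_1|<\delta'}\Phi.
$$

Exponential tightness follows from Appendix A, which completes the proof. The estimate (D2) is locally uniform in the model parameters.

### 2. A single dominant attractor

Let $E_*$ be the unique global minimum of $\Phi$, with $b'(E_*)<0$. Near $E_*$, the function $\overline G-\overline G(E_*)$ is a smooth multiple of $b$. The remaining region has exponentially small probability. Equations (C1) and (C2) thus give

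$$
\langle G\rangle=\overline G(E_*)+O(\varepsilon).
$$

Together with Eqs. (10) and (12), this proves Eq. (13).

If $E_*=0$, Eqs. (B4) and (C1) give $\langle v^2\rangle=\langle K\rangle+O(\varepsilon^2)$. Use Eq. (C2) with $a=1/(q\hat N)$ near the origin, and then Eq. (C3). The result is $\langle K\rangle=\varepsilon/q(0)+O(\varepsilon^2)$, which is the stated value of $T_{\rm kin}$.

## Appendix E: Crossover at the threshold

Set $E=\sigma\xi$ with $\sigma=\sqrt{\gamma\Theta_0\varepsilon/\zeta}$, so that $\mu=s\zeta\sigma$. By Eq. (D2), energies outside any fixed neighborhood of zero have exponentially small probability. Inside a small such neighborhood, $b\le\mu E-\zeta E^2/2$.

Taking $a$ to be a cutoff in Eq. (C2) gives $\zeta\langle E^2\rangle/2\le|\mu|\langle E\rangle+C\varepsilon$. Hence $\langle\xi^2\rangle$ is bounded, and the laws of $\xi$ are tight and uniformly integrable.

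Next take $a(E)=G(E/\sigma)$, with $G$ smooth and compactly supported in $[0,\infty)$. On its support $|v|=O(\varepsilon^{1/4})$, so the right side of Eq. (C2) is $O(\varepsilon^{5/4})$. Divide by $\varepsilon\gamma\Theta_0$ and use Eq. (C3). Every limit law $\rho$ then satisfies

$$
\int\big\{(1+s\xi-\xi^2)G+\xi G'\big\}\,d\rho=0.
$$

On $\xi>0$, this forces a density proportional to $e^{s\xi-\xi^2/2}$, the familiar distribution of a laser near threshold [20]. That density satisfies the equation by itself, so choosing $G(0)\ne0$ excludes an atom at zero.

From Eq. (B5),

$$
\psi=\frac{2\zeta E-\mu}{\gamma\Theta_0}+O(\mu^2+E^2).
$$

Therefore $\langle\psi\rangle=(\zeta\sigma/\gamma\Theta_0)\{2\int\xi\,d\rho-s+o(1)\}$. The truncated Gaussian mean gives $2\int\xi\,d\rho-s=\Upsilon(s)$, and Eq. (12) yields Eq. (15).

## Appendix F: Electron shuttle

Equation (16) implies $L_0\{(y-p)g\}=-(y-p)v$. Thus $\chi_1=F(y-p)g+\chi^0$, where $\chi^0$ does not depend on $y$ and has zero mean. Its contribution to Eq. (B7) is $\overline{(b-\dot\chi^0)\chi^0}=0$. This proves Eq. (17).

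Below we use the high-bias rates and units $\lambda=\omega=1$, so that $x=z\sin t$.

### 1. Proof of Eq. (19)

Write $w=\overline{vp}$ and $d=\overline{p(1-p)vg}$, and let $\mathcal A=\lambda_+(1-p)+\lambda_-p$ be the activity. Equation (16) gives

$$
\Big(\frac d{dt}+2\nu\Big)\{p(1-p)\}=\mathcal A,\qquad
\Big(\frac d{dt}+\nu\Big)(z\partial_zp)=-x\mathcal A.
$$

Multiply these by $g^2$ and $g$, respectively, and average over a period:

$$
d=\tfrac12\,\overline{\mathcal Ag^2},\qquad z\partial_zw=w-\overline{x\mathcal Ag}.
$$

On a limit cycle, $\gamma E=Fw$, so $-Eb'=\tfrac12F(w+\overline{x\mathcal Ag})$. Using Eq. (10), $D\ge F^2d$ and the Cauchy–Schwarz inequality, we obtain

$$
T\psi\le\frac T{2F}\left(\frac wd+\sqrt{\frac{2\,\overline{x^2\mathcal A}}d}\right). \tag{F1}
$$

The functions of $z$ in parentheses do not depend on $F$. For bounded $z$ they are bounded, because $w$ and $\overline{x^2\mathcal A}$ are $O(z^2)$ while $d\ge cz^2$. It remains to consider large $z$.

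*Upper bounds.* By the symmetry $p(t+\pi)=1-p(t)$, it suffices to integrate over $0<t<\pi$, where $x>0$. Integrating the equation for $p$ gives $\int\lambda_-p\,dt\le1+\pi\Gamma_b$. Since $|dx|\le z\,dt$, we have $\int e^xp\,|dx|\le Cz$. Splitting the range at $x=\ln z$ yields

$$
\int x^jp\,|dx|\le C(\ln z)^{j+1},\qquad j=0,1.
$$

The case $j=0$ gives $w\le C\ln z$. For the activity, write $\mathcal A=2\lambda_+(1-p)-\dot p$ and integrate by parts. The case $j=1$ then gives $\overline{x^2\mathcal A}\le C(\ln z)^2$.

*Lower bound.* During the rightward passage through $|x|\le\ln z+2$, we have $z/2\le v\le z$, and hence $\int\nu\,dt\le C$.

The segment $-\ln z-1<x<-\ln z$ contributes at least $\Gamma_b$ to $\int\lambda_+dt$. Therefore $p\ge\Gamma_be^{-C}$ for the rest of the passage. It follows that $\int\mathcal A\,dt\ge c$ over the segment $\ln z<x<\ln z+1$.

On this last segment, use $g(t)=\int_t^\infty v(s)e^{-\int_t^s\nu}ds$. The next unit of distance contributes at least $e^{-C}$. Negative contributions occur only after the turning point, and their magnitude is at most $(z/2\Gamma_b)\exp(-\pi\Gamma_be^{z/2}/3)$. Thus $g\ge c$ on the segment, and $d\ge c$.

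Equation (F1) now gives $T\psi\le C(T/F)\ln(2+z)$ on every limit cycle. The balance $\gamma z^2/2=Fw\le CF\ln(2+z)$ implies $z\le CF$ for large $F$. The rest state is then unstable, because $W'(0)=F\tau_b/2>\gamma$, so all minima of $\Phi$ are limit cycles. Equations (6), (11) and (12) prove Eq. (19).

### 2. Proof of Eq. (20)

Put $p_0(x)=\lambda_+/\nu=(1-\tanh x)/2$. A periodic solution of $\pm\dot G+\nu G=\beta$ satisfies $|G|\le\sup|\beta|/2\Gamma_b$. Apply this bound to $p-p_0+vp_0'/\nu$, to its $z$ derivative, and to $g-v/\nu$. All three are $O(\Gamma_b^{-2})$ for bounded $z$, and the first and third are $O(z\Gamma_b^{-2})$. Equation (17) then gives

$$
\frac W{\gamma E}\to\frac F{F_{\rm cr}}S(z),\qquad
\Theta\to T+\frac F2\,\frac F{F_{\rm cr}}S(z). \tag{F2}
$$

The convergence is uniform for bounded $z$. The first limit also holds with one derivative on compact subsets of $z>0$.

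To exclude cycles at large $z$, set $\delta p=p-p_0$. Multiplying $\dot{\delta p}+\nu\,\delta p=-vp_0'$ by $\delta p$ and averaging gives $\overline{\nu\,\delta p^2}\le\overline{v^2p_0'^2/\nu}$. Since $|p_0'|\le1/2$ and $\overline{v^2/\nu}\le E/(\Gamma_bz)$, the Cauchy–Schwarz inequality yields

$$
\frac{|W|}{\gamma E}\le\frac{2F}{F_{\rm cr}\,z}
$$

for every $\Gamma_b$.

The function $S$ decreases from one to zero, with $S'<0$ for $z>0$. For $F>F_{\rm cr}$ and large $\Gamma_b$, the rest state is therefore unstable and there is exactly one limit cycle. On it, $\Theta\to T+F/2$ and $-b'/\gamma\to\eta(z)$. Equation (13) then gives the limit in Eq. (20).

Finally,

$$
zS(z)=\frac2\pi\int_{-z}^z\frac{\sqrt{1-\xi^2/z^2}}{\cosh^3\xi}\,d\xi
$$

has a positive derivative. Together with $S'<0$, this proves $0<\eta<1/2$.
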